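\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\Ric{\mathrm{Ric}}
\def\tr{\mathrm{Tr}\,}
\def\Exp{\mathrm{Exp}}
\def\cc{\mathrm c}
\def\bM{\mathbf M}
\def\bL{\mathbf L}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\sE{\mathsf E}
\def\pp{\mathsf p}
\def\qq{\mathsf q}
\def\eps{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Brunn--Minkowski and Curvature-Dimension\\ for Lagrangians and Sprays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a lower bound on the weighted Ricci curvature of an energy level of a Tonelli Lagrangian is equivalent to the Brunn--Minkowski inequality for action-minimizing curves, and to displacement convexity of entropy. This settles a problem left open by Assouline. It also extends his characterization of the curvature-dimension condition to the full range $N\in(-\infty,0]\cup[n,\infty]$, without supercriticality or compactness assumptions. For second-order flows with no variational structure, we prove that the curvature bound is equivalent to the local validity of these inequalities with an arbitrarily small loss in the constant. An example shows that in this generality neither the locality nor the loss can be removed.
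\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

On a Riemannian manifold, a lower Ricci curvature bound makes entropy convex along optimal transport, and this yields a Brunn--Minkowski inequality for midpoints of geodesics \cite{CMS,St}. Conversely, the Brunn--Minkowski inequality forces the curvature bound \cite{MPR}. Ohta extended the first implication to Finsler manifolds \cite{O1} and to nonpositive values of the dimension parameter \cite{O2,O3}.

Assouline \cite{A1} carried the theory over to the zero energy level of a Tonelli Lagrangian. His main theorem states that, for $N\in[n,\infty]$, the bound $\Ric_{\mu,N}\ge K$ is equivalent to a Bochner inequality and to displacement convexity of entropy. It has three global assumptions: (I) closed curves have positive action; (II) any two points are joined by an action minimizer; (III) minimizers with endpoints in a compact set stay in a compact set. The Brunn--Minkowski inequality is obtained there as a consequence, and the converse is left open.

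The converse is known for sprays on surfaces \cite{A2}. It was recently proved for magnetic Lagrangians with the Riemannian volume and $N=n$ in \cite{A3}, where it is noted that the method also allows weights. In another direction, Assouline and Manini \cite{AM} construct displacement interpolations between compactly supported measures for extended-real-valued Lagrangians, imposing versions of (II) and (III) on the supports only.

The Brunn--Minkowski inequalities in all these works concern curves which minimize an action, at least up to reparametrization. Whether one can do without such a structure, in dimension greater than two, is raised in the introduction of \cite{A2}. We address both this question and the converse problem.

\subsection{Main results}

Throughout, $M$ is a connected smooth manifold of dimension $n\ge2$, the measure $\mu$ has a smooth positive density, and
$$K\in\RR,\qquad N\in(-\infty,0]\cup[n,\infty].$$
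Let $SM=\{\nu=1\}$, where $\nu$ is a positive, positively $1$-homogeneous, smooth function on the nonzero tangent vectors. A \emph{second-order flow} is a smooth vector field on $SM$ whose integral curves are the velocities of their projections to $M$. We call these projections \emph{geodesics}. A \emph{segment} is a geodesic $\gamma:[0,\ell]\to M$ with $\ell\ge0$, and we put $\Exp_\lambda(\gamma)=\gamma(\lambda\ell)$.

The main example is the Euler--Lagrange flow on the zero energy level of a Tonelli Lagrangian (Section \ref{lagsec}). Every second-order flow has a weighted Ricci curvature $\Ric_{\mu,N}$ (Section \ref{ricsec}), which for a Lagrangian is the one in \cite{A1}.

We consider three inequalities. The means $\bM$ and the distortion coefficients $\beta=\beta^{K,N}$ are the usual ones, recalled in Section \ref{meansec}. A \emph{plan} is a probability measure $\Pi$ on segments. It satisfies the \emph{pointwise inequality} if each $\mu_\lambda:=(\Exp_\lambda)_*\Pi$ has a density $f_\lambda$ with respect to $\mu$, and for every $0<\lambda<1$,
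\begin{equation}\tag{P}\label{P}
\frac1{f_\lambda}\ge\bM_{1/N}\Big(\frac{\beta_{1-\lambda}(\ell)}{f_0},\frac{\beta_\lambda(\ell)}{f_1};\lambda\Big)\qquad\Pi\text{-almost everywhere}.
\end{equation}
Here $f_s$ is evaluated at $\gamma(s\ell)$. With $\langle h\rangle:=(\int h^{1/N}d\Pi)^N$, the \emph{entropy inequality} is
\begin{equation}\tag{E}\label{E}
\Big\langle\frac1{f_\lambda}\Big\rangle\ge\bM_{1/N}\Big(\Big\langle\frac{\beta_{1-\lambda}(\ell)}{f_0}\Big\rangle,\Big\langle\frac{\beta_\lambda(\ell)}{f_1}\Big\rangle;\lambda\Big),\qquad0<\lambda<1.
\end{equation}
For $N\in[n,\infty]$ this is the displacement convexity inequality of \cite[Theorem 1]{A1}, after taking an $N$-th root or a logarithm. Finally, fix a class of segments and Borel sets $A_0,A_1$ of positive measure. Let $A_\lambda$ be the set of points $\gamma(\lambda\ell)$, and $\beta_t(A_0,A_1)$ the infimum of $\beta_t(\ell)$, over the segments in the class going from $A_0$ to $A_1$. The \emph{Brunn--Minkowski inequality} is
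\begin{equation}\tag{BM}\label{BM}
\mu(A_\lambda)\ge\bM_{1/N}\big(\beta_{1-\lambda}(A_0,A_1)\,\mu(A_0),\ \beta_\lambda(A_0,A_1)\,\mu(A_1);\lambda\big),\qquad0<\lambda<1.
\end{equation}

Let $L$ be a Tonelli Lagrangian and let $U\subseteq M$ be a domain, that is, a connected open set. The cost $\cc_U(x,y)$ is the infimum of the action $\int L(\dot\gamma)\,dt$ over piecewise-$C^1$ curves in $U$ from $x$ to $y$, with free time. A segment in $U$ which attains it is \emph{minimizing}. A pair of Borel sets $A_0,A_1\subseteq U$ is \emph{joinable} if every point of $A_0$ is joined to every point of $A_1$ by a minimizing segment. A plan is \emph{optimal} if it is concentrated on minimizing segments and the law of the pair of endpoints is an optimal coupling for $\cc_U$. We write $\mathcal P_1(U)$ for the absolutely continuous probability measures on $U$ which integrate $|\cc_U(x_0,\cdot)|+|\cc_U(\cdot,x_0)|$ for some $x_0$.

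\begin{Theorem}\label{main}
For every Tonelli Lagrangian, every $K\in\RR$ and every $N\in(-\infty,0]\cup[n,\infty]$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Ric_{\mu,N}\ge K$ on $SM$.
\item Smooth local solutions of $H(du)=0$ satisfy
$$(d\bL u)(\nabla u)+\frac{(\bL u)^2}{N-1}+K\le0,\qquad\text{where }\bL u=\mathrm{div}_\mu\nabla u.$$
\item For every domain $U$, and all $\mu_0,\mu_1\in\mathcal P_1(U)$ concentrated on the two sets of a joinable pair, some optimal plan from $\mu_0$ to $\mu_1$ satisfies \eqref{P}.
\item Condition (iii) holds with \eqref{E} in place of \eqref{P}.
\item For every domain $U$, every joinable pair of sets of positive measure satisfies \eqref{BM} with respect to minimizing segments.
\end{enumerate}
If any two points of $M$ are joined by a minimizing segment, the equivalence remains true when (iii)--(v) are required only for $U=M$.
\end{Theorem}

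The last sentence contains \cite[Theorem 1]{A1} and adds to it the converse of the Brunn--Minkowski theorem. The first part has no global hypothesis on $L$, so it covers critical and subcritical energy levels. Some joinability is needed in (v), since otherwise $A_\lambda$ could be empty.

\begin{remark}
The range of $N$ is optimal: for $0<N<n$ the Brunn--Minkowski inequality fails near every point. Also, (i) already follows from (v) for $\lambda=1/2$ and arbitrarily small ellipsoids. Both facts are shown in Section \ref{convsec}.
\end{remark}

We next drop the Lagrangian. For any second-order flow, two nearby points are joined by a unique \emph{short} segment (Section \ref{spraysec}).

\begin{Theorem}[Flows without a variational structure]\label{spray}
For every second-order flow, every $K\in\RR$ and every $N\in(-\infty,0]\cup[n,\infty]$, the following are equivalent:
\begin{enumerate}[(i)]
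\item $\Ric_{\mu,N}\ge K$ on $SM$.
\item For every $K'<K$, each point has a neighborhood in which any two absolutely continuous probability measures are joined by a plan on short segments satisfying \eqref{P} with parameters $K',N$.
\item For every $K'<K$, each point has a neighborhood in which any two Borel sets of positive measure satisfy \eqref{BM} with parameters $K',N$, with respect to short segments.
\end{enumerate}
\end{Theorem}

This applies, for example, to Gaussian thermostats and to magnetic flows of two-forms which are not closed. One would like to take $K'=K$ and to make the statement global, as in Theorem \ref{main}. Both improvements are false.

\begin{Theorem}[A counterexample]\label{counter}
For each $n\ge3$ there is a complete second-order flow on $\RR^n$, given by the geodesics of an affine connection, with the following properties. Any two points are joined by a unique segment, and $\Ric_{\mu,N}\equiv0$ for Lebesgue measure and all $N$. Nevertheless, for every $N$:
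\begin{enumerate}[(a)]
\item with $K=0$, inequality \eqref{BM} fails in every neighborhood of some point;
\item for every $K\in\RR$, inequality \eqref{BM} fails for some pair of compact sets.
\end{enumerate}
\end{Theorem}

\subsection{On the proofs}

We compute the curvature from the homogeneous spray with the same parametrized geodesics as the flow. The deviation terms of \cite{A1} then disappear, and $\Ric_{\mu,N}$ can be read off from the differential of the midpoint map. Testing \eqref{BM} on small sets adapted to this differential gives the converse. The idea of testing on such sets comes from \cite{MPR}; see also \cite{A3}.

The implication (ii)$\Rightarrow$(iii) in Theorem \ref{main} uses the ingredients of Klartag's needle decomposition \cite{Kl}, as adapted in \cite{A1}, but does not disintegrate $\mu$ globally. We select a monotone plan by a secondary variational problem, as in \cite{AP,BB}, and prove \eqref{P} on countably many pieces of it.

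For Theorem \ref{spray} we introduce an explicit cost whose first-order correction cancels the leading non-variational part of the spray. The remaining asymmetry enters the determinant only quadratically, and is absorbed by $K-K'$. Machado \cite{Ma} earlier used optimal transport to prove a local Brunn--Minkowski inequality, with a small error, for products of sets in compact Lie groups.

Section \ref{presec} collects preliminaries and Section \ref{curvsec} treats curvature. Theorems \ref{main}, \ref{spray} and \ref{counter} are proved in Sections \ref{otsec}, \ref{localsec} and \ref{exsec}, respectively.

\section{Sprays and Lagrangians}\label{presec}

\subsection{Short segments}\label{spraysec}

The curves $t\mapsto\gamma(st)$, where $\gamma$ is a geodesic and $s\ge0$, are the solutions of a \emph{spray}. In a chart it reads
$$\ddot x+2G(x,\dot x)=0,$$
where $G(x,v)$ is positively $2$-homogeneous in $v$ and smooth for $v\neq0$. Let $\Gamma:=\partial_vG$, so that $\Gamma v=2G$.

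We identify a segment with the vector $\ell\dot\gamma(0)$. Segments then form an open subset of $TM$, on which $\ell$ and $\Exp_\lambda$ are continuous. By Whitehead's theorem (see \cite{Sh}), the map $(\Exp_0,\Exp_1)$ is $C^1$, is smooth where $\ell>0$, and is a local diffeomorphism at each point of the zero section. Its local inverse defines the \emph{short segment} from $x$ to $y$, whose length $\ell$ is comparable to $|y-x|$. We denote its point $\gamma(\lambda\ell)$ by $m_\lambda(x,y)$.

\subsection{Tonelli Lagrangians}\label{lagsec}

By a \emph{Tonelli Lagrangian} we mean a fiberwise superlinear $C^1$ function $L:TM\to\RR$ which, off the zero section, is smooth with positive definite fiberwise Hessian. We also require $L>0$ on the zero section. This is only a normalization, because $T_xM$ contains a nonzero vector of zero energy exactly when $L(0_x)>0$.

Let $H$ be the Hamiltonian, $\Phi^H$ its flow, $\cL:T^*M\to TM$ the Legendre transform and $\nabla u:=\cL\,du$. The energy $E=H\circ\cL^{-1}$ increases along each ray, with positive derivative, from a negative value to infinity. Hence the Euler--Lagrange flow on $SM:=\{E=0\}$ is a second-order flow.

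Set $F(v):=\max\{p(v):H(p)\le0\}$. Then $F\le L$ with equality on $SM$, so $dF=dL$ on $SM$. The Hessian $h:=F_{vv}$ is positive semidefinite with kernel $\RR v$. Near any point choose $\phi$ with $H(d\phi)<0$. Then $F-d\phi$ is a Finsler metric whose geodesics are ours, up to reparametrization (cf.\ \cite{IS}). Taking its convex neighborhoods, we see that \emph{every point lies in a domain $U$ in which any two points are joined by a minimizing segment.}

Write $\cc=\cc_M$. If a minimizing segment exists, the triangle inequality shows that $\cc$ is finite, locally Lipschitz and zero on the diagonal. By the first variation formula, an action-minimizing concatenation of two segments has no corner.

\begin{lemma}\label{norec}
Suppose there are minimizing segments $\gamma_j$ with $\inf_j\ell_j>0$ whose two endpoints both converge to $y$. Then the set of points joined to $y$ by a minimizing segment is $\mu$-null.
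\end{lemma}

\begin{proof}
We may assume that $\dot\gamma_j(0)\to v\in S_yM$. Let $\gamma$ be the maximal geodesic with $\dot\gamma(0)=v$, and let $z=\gamma(s)$ for a small $s>0$. By continuity, $\gamma|_{[0,s]}$ is minimizing and $\cc(y,z)+\cc(z,y)=\cc(y,y)=0$. For every $x$,
$$\cc(x,y)+\cc(y,z)\le\cc(x,z)+\cc(z,y)+\cc(y,z)=\cc(x,z).$$
So a minimizing segment from $x$ to $y$, followed by $\gamma|_{[0,s]}$, is minimizing and has no corner. Thus $x$ lies on $\gamma$, whose image is null since $n\ge2$.
\end{proof}

\subsection{Means and distortion coefficients}\label{meansec}

Let $\bM_q(a,b;\lambda):=((1-\lambda)a^q+\lambda b^q)^{1/q}$, extended by continuity to $q=0,\pm\infty$, and set to $0$ if $a$ or $b$ is $0$. We read $1/N$ as $0$ when $N=\infty$ and as $-\infty$ when $N=0$. Accordingly, $\langle h\rangle=\operatorname{ess\,inf}h$ for $N=0$. For $N=\infty$ we have $\langle h\rangle=\exp\int\log h\,d\Pi$, taken to be $0$ if the negative part of $\log h$ is not integrable.

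For $k=1$ and $k=n$, H\"older's inequality (see \cite{Ga}) gives
\begin{equation}\label{holder}
\bM_{1/k}(a,b;\lambda)\,\bM_{1/(N-k)}(a',b';\lambda)\ge\bM_{1/N}(aa',bb';\lambda),
\end{equation}
where the second mean is the maximum if $N=k$. For finite $q$ and $|b-a|\le1$,
\begin{equation}\label{meanexp}
\log\bM_q(e^a,e^b;\lambda)=(1-\lambda)a+\lambda b+\lambda(1-\lambda)\Big(\frac q2(b-a)^2+O(|b-a|^3)\Big).
\end{equation}

For finite $N$, let $\mathrm s$ solve $\ddot{\mathrm s}+\frac K{N-1}\mathrm s=0$ with $\mathrm s(0)=0$, $\dot{\mathrm s}(0)=1$, and put
$$\beta_\lambda(\ell):=\Big(\frac{\mathrm s(\lambda\ell)}{\lambda\,\mathrm s(\ell)}\Big)^{N-1}.$$
The quotient is read as $1$ if $\ell=0$, and as $+\infty$ if $K\ell^2/(N-1)\ge\pi^2$. For $N=\infty$ put $\beta_\lambda(\ell):=\exp(K(1-\lambda^2)\ell^2/6)$. In all cases, uniformly in $\lambda$ as $\ell\to0$,
\begin{equation}\label{betaexp}
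\log\beta_\lambda(\ell)=(1-\lambda^2)\big(K\ell^2/6+O(\ell^4)\big).
\end{equation}

\begin{lemma}\label{jensen}
Inequality \eqref{P} implies \eqref{E}. If \eqref{E} holds for a plan on the given class of segments between the normalized restrictions of $\mu$ to $A_0$ and $A_1$, then \eqref{BM} holds.
\end{lemma}

\begin{proof}
For the first claim apply $\langle\cdot\rangle$ to \eqref{P}; two means of the same order commute. For the second, the right side of \eqref{E} is at least that of \eqref{BM}. Since $1/N\le1$, the left side is at most $\int f_\lambda^{-1}d\mu_\lambda=\mu(\{f_\lambda>0\})\le\mu(A_\lambda)$.
\end{proof}

By inner regularity, it suffices to prove \eqref{BM} for compact sets.

\section{Ricci curvature of second-order flows}\label{curvsec}

\subsection{Weighted Ricci curvature}\label{ricsec}

Work in a chart, where $\mu=\omega\,dx$. Along a geodesic $\gamma$, the Jacobi equation of the spray is
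\begin{equation}\label{jacobi}
\ddot\xi+2\Gamma\dot\xi+2G_x\xi=0.
\end{equation}
Let $\sE(t)$ be a frame satisfying $\dot\sE=-\Gamma\sE$. The substitution $\xi=\sE X$ turns \eqref{jacobi} into
$$\ddot X+RX=0,\qquad R:=\sE^{-1}(2G_x-\dot\Gamma-\Gamma^2)\sE.$$
Define $\psi(t)$ by $e^{-\psi}=\omega(\gamma)|\det\sE|$. The quantities $\tr R$, $\dot\psi$ and $\ddot\psi$ are smooth functions of $\dot\gamma(t)\in SM$, independent of the chart. The first two are the Ricci curvature and the $S$-curvature of the spray \cite{Sh}. As in Finsler geometry \cite{O1}, set
$$\Ric_{\mu,N}:=\tr R+\ddot\psi-\frac{\dot\psi^2}{N-n}.$$
For $N=n$ the last fraction is $0$ where $\dot\psi=0$, and $+\infty$ elsewhere.

\begin{proposition}[The Bochner inequality]\label{bochner}
For a Tonelli Lagrangian and $v\in S_xM$,
$$\Ric_{\mu,N}(v)=\inf_u\Big\{-(d\bL u)(\nabla u)-\frac{(\bL u)^2}{N-1}\Big\}\Big|_x,$$
where $u$ ranges over smooth local solutions of $H(du)=0$ with $\nabla u|_x=v$.
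\end{proposition}

The curvature of \cite{A1} equals the same infimum, by \cite[Section 3.3]{A1}. So the two definitions agree.

\begin{proof}
The integral curves of $V=\nabla u$ are geodesics. Along the one through $x$, with $\sE=I$ at $x$, put $B:=\sE^{-1}(V_x+\Gamma)\sE$. The differential of the flow of $V$ is a Jacobi matrix $\sE X$ with $\dot X=BX$. Hence $\dot B+B^2+R=0$ and $\bL u=\tr B-\dot\psi$. The expression to be minimized is therefore
\begin{equation}\label{tomin}
\tr R+\ddot\psi+\tr B^2-\frac{(\tr B-\dot\psi)^2}{N-1}.
\end{equation}
Since $V_xV=-2G=-\Gamma V$, at $x$ we have $Bv=0$. Thus $B$ induces an endomorphism $\bar B$ of $T_xM/\RR v$, with the same values of $\tr B$ and $\tr B^2$.

We claim that $\bar B$ ranges over exactly the $h$-self-adjoint endomorphisms. Since $dF=dL$ on $SM$, the Euler--Lagrange equation and homogeneity give
$$F_{v^ix^j}v^j-2h_{ij}G^j=F_{x^i}\qquad\text{for all }v\ne0.$$
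Differentiating in $v^k$ and antisymmetrizing shows that $F_{v^ix^k}-h_{ij}\Gamma^j_k$ is symmetric in $i,k$. Differentiating $u_{x^i}=F_{v^i}(x,V)$ gives, at $x$,
$$u_{x^ix^k}=\big(F_{v^ix^k}-h_{ij}\Gamma^j_k\big)+h_{ij}B^j_k.$$
So $hB$ is symmetric. By the method of characteristics, the Hessian of $u$ along a hyperplane transverse to $v$ can be prescribed arbitrarily. This proves the claim.

Consequently, for given $b=\tr B\in\RR$, the least value of $\tr B^2$ is $b^2/(n-1)$. Inserting
$$\inf_{b\in\RR}\Big\{\frac{b^2}{n-1}-\frac{(b-\dot\psi)^2}{N-1}\Big\}=-\frac{\dot\psi^2}{N-n}$$
into \eqref{tomin} finishes the proof.
\end{proof}

\subsection{The midpoint map}

For $x\ne y$ in a small coordinate ball write $w=y-x$, $z=m_\lambda(x,y)$, $P=\partial_xm_\lambda$, $Q=\partial_ym_\lambda$, and
$$\pp:=\frac{\omega(z)\det P}{(1-\lambda)^n\,\omega(x)},\qquad\qq:=\frac{\omega(z)\det Q}{\lambda^n\,\omega(y)}.$$

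\begin{lemma}\label{mid}
The following hold uniformly in $x,y$ and $0<\lambda<1$, with $\tr R,\dot\psi,\ddot\psi$ evaluated at time $\lambda\ell$ on the short segment:
\begin{align}
P&=(1-\lambda)\big(I-\lambda\Gamma(x,w)+O(\lambda|w|^2)\big),\notag\\
Q&=\lambda\big(I+(1-\lambda)\Gamma(x,w)+O((1-\lambda)|w|^2)\big),\label{PQ}\\
\log\pp&=-\lambda\ell\dot\psi+\tfrac12\lambda^2\ell^2\ddot\psi+\tfrac16\lambda(2-\lambda)\ell^2\,\tr R+O(\lambda\ell^3),\notag\\
\log\qq&=(1-\lambda)\ell\dot\psi+\tfrac12(1-\lambda)^2\ell^2\ddot\psi+\tfrac16(1-\lambda^2)\ell^2\,\tr R+O((1-\lambda)\ell^3).\label{pq}
\end{align}
\end{lemma}

\begin{proof}
Rescale the segment to $[0,1]$. Its velocity is then $w+O(|w|^2)$, so along it $\Gamma=\Gamma(x,w)+O(|w|^2)$ and $G_x=O(|w|^2)$. As functions of $\lambda$, the matrices $P$ and $Q$ solve \eqref{jacobi} with boundary values $(I,0)$ and $(0,I)$. Hence $\dot Q=I+O(|w|)$ and $\ddot Q=-2\Gamma(x,w)+O(|w|^2)$. Likewise $\ddot P=2\Gamma(x,w)+O(|w|^2)$. Integration gives \eqref{PQ}.

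Return to $[0,\ell]$, and let $X$ solve $\ddot X+RX=0$ with $X(0)=0$, $\dot X(0)=I$. The function $\chi(t):=\log\det(X(t)/t)$ satisfies $\dot\chi(t)=-\frac t3\tr R(0)+O(t^2)$, and
$$\log\qq=\psi(\ell)-\psi(\lambda\ell)+\chi(\lambda\ell)-\chi(\ell).$$
Taylor expansion gives the formula for $\qq$. The one for $\pp$ follows in the same way from the solution vanishing at time $\ell$.
\end{proof}

\subsection{From Brunn--Minkowski to curvature}\label{convsec}

\begin{proposition}\label{converse}
Suppose that \eqref{BM} holds with $\lambda=1/2$, with respect to short segments, for all ellipsoids in a coordinate neighborhood of $z$. Then $\Ric_{\mu,N}\ge K$ on $S_zM$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a geodesic with $\gamma(0)=z$. Fix $s\in\RR$, and for small $r>0$ put $x=\gamma(-r)$, $y=\gamma(r)$. With $\mathbb B$ the closed unit ball, take
$$A_0=x+\eps(1-sr)(2P)^{-1}\mathbb B,\qquad A_1=y+\eps(1+sr)(2Q)^{-1}\mathbb B.$$
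Then $A_{1/2}\subseteq z+(\eps+o(\eps))\mathbb B$. Divide \eqref{BM} by $\mu(z+\eps\mathbb B)$ and let $\eps\to0$:
$$1\ge\beta_{1/2}(2r)\,\bM_{1/N}\Big(\frac{(1-sr)^n}{\pp},\frac{(1+sr)^n}{\qq};\frac12\Big).$$
By \eqref{pq}, the logarithms of the two arguments are
$$\mp r(ns-\dot\psi)-\tfrac12r^2\big(ns^2+\ddot\psi+\tr R\big)+O(r^3).$$
By \eqref{betaexp}, $\log\beta_{1/2}(2r)=Kr^2/2+O(r^4)$. If $N\neq0$, then \eqref{meanexp} gives, as $r\to0$,
\begin{equation}\label{alls}
\tr R+\ddot\psi\ge K+\frac{(ns-\dot\psi)^2}N-ns^2\qquad\text{for all }s\in\RR.
\end{equation}
The supremum of the right side is $K+\dot\psi^2/(N-n)$, including for $N=n$ and $N=\infty$. If $N=0$, choose $s=\dot\psi/n$. The terms of order $r$ then vanish, and we get $\tr R+\ddot\psi+\dot\psi^2/n\ge K$, as required.
\end{proof}

For $0<N<n$ the right side of \eqref{alls} is unbounded in $s$. So \eqref{BM} then fails near every point, for any coefficients of the form $1+O(\ell^2)$.

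\section{Optimal transport with Lagrangian cost}\label{otsec}

Fix a Tonelli Lagrangian. Its restriction to a domain is again Tonelli, so we take $U=M$ until Section \ref{endsec}.

\subsection{Dominated functions}

A function $u$ is \emph{dominated} if $u(y)-u(x)\le\cc(x,y)$ for all $x,y$. It is then locally Lipschitz. A geodesic is \emph{calibrated} on $[a,b]$ if $u(\gamma(b))-u(\gamma(a))=\int_a^bL(\dot\gamma)\,dt$. Calibrated segments are minimizing, their subsegments are calibrated, and they form a closed set $\mathscr C$.

If $u$ is differentiable at $x$, then $du|_x\le L$ on $T_xM$, with equality at the initial velocity of any nonconstant calibrated segment from $x$. This velocity is therefore $\nabla u|_x$.

Let $\cS_\delta$ be the set of points $\gamma(0)$, where $\gamma$ is calibrated on $[-\delta,\delta]$. The following argument is taken from \cite{Fa,Kl} and \cite[Section 4.2]{A1}. We repeat it to show that it is purely local.

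\begin{lemma}\label{reg}
If $\gamma$ is calibrated on $[-\delta,\delta]$, then $u$ is differentiable at $\gamma(0)$ and $\dot\gamma(0)=\nabla u$. Near any point of $M$ there is a $C^{1,1}$ function $\tilde u$ such that $\tilde u=u$ and $d\tilde u=du$ on $\cS_\delta$.
\end{lemma}

\begin{proof}
Decreasing $\delta$, we may work in one chart. Let $x=\gamma(0)$ and $p=\cL^{-1}\dot\gamma(0)$. For $x'$ near $x$, apply domination to the curve $\gamma(t)+(1-|t|/\delta)(x'-x)$, separately on $[-\delta,0]$ and on $[0,\delta]$. The first variation formula gives
$$|u(x')-u(x)-p(x'-x)|\le C|x'-x|^2,$$
with $C$ locally uniform in $x\in\cS_\delta$. This proves the first claim. Now use this estimate at $x_1,x_2\in\cS_\delta$, with $x'$ ranging over the ball of radius $|x_1-x_2|$ about $x_1$. It yields $|p_1-p_2|\le C'|x_1-x_2|$, so Whitney's extension theorem applies.
\end{proof}

\subsection{Monotone plans}

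Call $\mathscr G\subseteq\mathscr C$ \emph{monotone} if no member of $\mathscr G$ is, up to a time shift, the restriction of a member $\gamma:[0,\ell]\to M$ to an interval $[a,b]$ with $0<a\le b<\ell$.

For $0<\lambda<1$, the map $\Exp_\lambda$ is injective on a monotone set. Indeed, suppose that $\gamma(\lambda\ell)=\gamma'(\lambda\ell')$ with $\ell'\le\ell$. By Lemma \ref{reg}, $\gamma'$ is the restriction of $\gamma$ to $[\lambda(\ell-\ell'),\lambda\ell+(1-\lambda)\ell']$. Monotonicity forces $\ell'=\ell$, so $\gamma'=\gamma$.

\begin{proposition}\label{exist}
Let $\mu_0,\mu_1\in\mathcal P_1(M)$ be concentrated on $A_0,A_1$ respectively, where $(A_0,A_1)$ is joinable. There are a dominated function $u$ and an optimal plan from $\mu_0$ to $\mu_1$ concentrated on a monotone Borel set of calibrated segments.
\end{proposition}

\begin{proof}
By Kantorovich duality \cite[Theorem 5.10]{Vi} and the triangle inequality, there are an optimal coupling and a dominated $u$ such that $u(y)-u(x)=\cc(x,y)$ for almost every coupled pair. Let $\mathscr P$ be the set of plans from $\mu_0$ to $\mu_1$ concentrated on $\mathscr C$. It is weakly closed, and its members are optimal. By joinability and measurable selection it is nonempty.

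We show that $\mathscr P$ is tight. Choose a compact set $C_1\subseteq A_1$ with $\mu_1(C_1)>1-\eps$. For a point $x$ of differentiability of $u$, let $T(x)$ be the supremum of the lengths of calibrated segments from $x$ to $C_1$, or $0$ if there are none. The function $T$ is Borel because $\mathscr C$ is $\sigma$-compact. The segments in question are initial pieces of a single geodesic $\gamma$.

If $T(x)=\infty$, there are times $t_{j+1}\ge t_j+1$ such that $\gamma(t_j)$ converges to a point of $C_1$. By Lemma \ref{norec}, applied to $\gamma|_{[t_j,t_{j+1}]}$, this contradicts joinability, as $\mu(A_0)>0$. So $T(x)<\infty$. Moreover, if $T(x)>0$ then $\gamma$ is defined on $[0,T(x)]$, because $SM$ is compact over $C_1$.

By the theorems of Rademacher and Lusin, $\nabla u$ and $T$ are defined and continuous on a compact set $C_0$ with $\mu_0(C_0)>1-\eps$. Then
$$\{\ell\,\nabla u|_x:\ x\in C_0,\ 0\le\ell\le T(x)\}$$
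is a compact set of segments. It has mass at least $1-2\eps$ for every plan in $\mathscr P$.

Hence some $\Pi\in\mathscr P$ minimizes $\int e^{-\ell}d\Pi$. Let $\cc'(x,y)$ be the infimum of $e^{-\ell}$ over calibrated segments from $x$ to $y$, with $\inf\varnothing=\infty$. This is a Borel function. By measurable selection, the endpoint law of $\Pi$ is optimal for $\cc'$, and $e^{-\ell}=\cc'(\gamma(0),\gamma(\ell))$ almost surely.

On Polish spaces, an optimal coupling of finite cost for a Borel cost with values in $[0,\infty]$ is concentrated on a cyclically monotone Borel set \cite[Theorem 1]{BGMS}. Let $\mathscr G$ consist of the calibrated segments which realize $\cc'$ and have their endpoints in this set. Suppose that $\gamma$ and $\gamma|_{[a,b]}$ both belong to $\mathscr G$, with $0<a\le b<\ell$. Comparison with $\gamma|_{[0,b]}$ and $\gamma|_{[a,\ell]}$ gives
$$e^{-\ell}+e^{-(b-a)}\le e^{-b}+e^{-(\ell-a)},$$
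contradicting the strict convexity of $e^{-t}$. So $\mathscr G$ is monotone.
\end{proof}

Since $\Pi$ is concentrated on calibrated segments, the same $u$ certifies the optimality of the couplings $(\Exp_\lambda,\Exp_{\lambda'})_*\Pi$ for $\lambda\le\lambda'$. Thus $(\mu_\lambda)$ is a displacement interpolation in the sense of \cite{A1}.

\subsection{Displacement convexity}

\begin{proposition}\label{convex}
Assume condition (ii) of Theorem \ref{main}. Then every plan with absolutely continuous endpoints which is concentrated on a monotone Borel set $\mathscr G$ satisfies \eqref{P}.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting the plan.} Fix $\lambda$. Disjoint Borel subsets of $\mathscr G$ have disjoint Borel images under $\Exp_\lambda$. So it suffices to treat separately each piece of a countable Borel partition of $\mathscr G$. On a piece, we only use that $(\Exp_i)_*\Pi\le f_i\mu$ for $i=0,1$. On the piece $\{\ell=0\}$ we have $f_\lambda\le\min\{f_0,f_1\}$, which gives \eqref{P}.

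For each rational $\delta>0$, cover $M$ by countably many charts carrying a function $\tilde u$ as in Lemma \ref{reg}. For some such $\delta$, any nonconstant segment crosses a rational coordinate hyperplane of one of these charts transversally, at a time in $[\delta,\ell-\delta]$. We may thus assume that $\delta$, $\tilde u$ and the hyperplane $Z$ are the same for the whole piece. Shrink $Z$ to its open subset where $\nabla\tilde u$ is transverse to it. The maps
$$\hat\Psi(y,t):=\Phi^H_t(d\tilde u|_y),\qquad\Psi:=\pi\circ\hat\Psi$$
are locally Lipschitz on an open subset of $Z\times\RR$; here $\pi$ is the projection to $M$. Choosing the crossing point measurably, we write each segment of the piece as $\Psi(y,\cdot)|_{[a,b]}$, with $y\in Y:=Z\cap\cS_\delta$ and $a<0<b$. Let $J$ be the absolute value of the Jacobian of $\Psi$, with respect to $dy\,dt$ and $\mu$.

\medskip
\emph{Step 2: the Jacobian.} For a compact interval $I$ with rational endpoints and $0$ in its interior, let $Y_I$ be the set of $y\in Y$ for which $\Psi(y,\cdot)$ is calibrated on $I$. Call $y\in Y$ \emph{good} if $y'\mapsto d\tilde u|_{y'}$, $y'\in Z$, is differentiable at $y$, and $y$ is a density point of every $Y_I$ containing it. Almost every $y\in Y$ is good. For good $y$, the map $\hat\Psi$ is differentiable at every $(y,t)$ in its domain, and $J(y,\cdot)$ is continuous.

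Suppose that $y$ is good and that $\Psi(y,\cdot)$ is calibrated on $[a,b]$, where $a<0<b$. We claim that $J(y,\cdot)>0$ on $(a,b)$, and that $\phi:=\log J(y,\cdot)$ satisfies
\begin{equation}\label{needle}
\ddot\phi+\frac{\dot\phi^2}{N-1}+K\le0.
\end{equation}

Given $t\in(a,b)$, choose $I\subseteq[a,b]$ containing $0$ and $t$ in its interior. By Lemma \ref{reg}, on $Y_I\times\RR$ near $(y,t)$ we have $\hat\Psi=du\circ\Psi$, and this is a Lipschitz function of $\Psi$. As $y$ is a density point of $Y_I$, it follows that $\ker d\Psi\subseteq\ker d\hat\Psi$ at $(y,t)$. But $d\hat\Psi$ is injective at $(y,0)$ by transversality, hence also at $(y,t)$. So $J(y,t)>0$.

Next let $u_0$ be the second-order Taylor polynomial of $\tilde u|_Z$ at $y$. By transversality there is a smooth covector field $p_0$ along $Z$, near $y$, with
$$H(p_0)=0,\qquad p_0|_{TZ}=du_0,\qquad p_0(y)=d\tilde u|_y.$$
The maps $p_0$ and $d\tilde u$ have the same derivative along $Z$ at $y$. For the tangential components this holds by construction. For the remaining component it holds because both maps satisfy $H=0$ on $Y$, which has density one at $y$.

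Therefore $(y',t)\mapsto\Phi^H_t(p_0(y'))$ is a smooth Lagrangian immersion into $\{H=0\}$, with the same differential as $\hat\Psi$ along $\{y\}\times(a,b)$. Since $J>0$, it locally parametrizes the graph of $du_1$, where $u_1$ is a smooth solution of $H(du_1)=0$. Liouville's formula gives $\dot\phi=\bL u_1$ along the geodesic, and \eqref{needle} follows from (ii).

\medskip
\emph{Step 3: the densities.} Let $\hat\mu_s$ be the law of $(y,(1-s)a+sb)$, so that $\Psi_*\hat\mu_s=(\Exp_s)_*\Pi$. By the area formula, for $i=0,1$ and every Borel set $B$,
$$\hat\mu_i(B)\le\int_{\Psi(B)}f_i\,d\mu\le\int_B(f_i\circ\Psi)\,J\,dy\,dt.$$
So $\hat\mu_i$ has a density $g_i\le(f_i\circ\Psi)J$. In particular, almost surely $y$ is good and $J(y,a),J(y,b)>0$.

Disintegrate the law of $(y,a,b)$ with respect to $dy$. Since $\mathscr G$ is monotone, for almost every $y$ we obtain the monotone coupling of $g_0(y,\cdot)\,dt$ and $g_1(y,\cdot)\,dt$. The quantile function of the interpolated measure is the corresponding convex combination of the two quantile functions. Differentiating it, we find that $\hat\mu_\lambda$ has a density $g_\lambda$, and that almost surely
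$$\frac1{g_\lambda(y,t_\lambda)}=\frac{1-\lambda}{g_0(y,a)}+\frac\lambda{g_1(y,b)},\qquad t_\lambda:=(1-\lambda)a+\lambda b.$$
The measure $\hat\mu_\lambda$ is concentrated on a set where $J>0$, by Step 2, and where $\Psi$ is injective, by the injectivity of $\Exp_\lambda$. By the area formula, $(\Exp_\lambda)_*\Pi$ is absolutely continuous, and $f_\lambda\circ\Psi=g_\lambda/J$ almost everywhere on this set. Suppressing $y$, we conclude that almost surely
\begin{equation}\label{m1}
\frac1{f_\lambda}\ge J(t_\lambda)\,\bM_1\Big(\frac1{f_0J(a)},\frac1{f_1J(b)};\lambda\Big).
\end{equation}

\emph{Step 4: comparison.} For finite $N$, inequality \eqref{needle} says that $k:=J^{1/(N-1)}$ satisfies $\ddot k+\frac K{N-1}k\le0$ if $N>1$, and the reverse inequality if $N<1$. For $N=\infty$ it says that $\ddot\phi\le-K$. Sturm comparison gives
$$J(t_\lambda)\ge\bM_{1/(N-1)}\big(\beta_{1-\lambda}(\ell)J(a),\beta_\lambda(\ell)J(b);\lambda\big).$$
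The case $K\ell^2/(N-1)\ge\pi^2$ is trivial if $N<1$. It cannot occur if $N>1$, since $k$ is positive on $[a,b]$. Now \eqref{m1} and \eqref{holder} give \eqref{P}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{endsec}

Proposition \ref{bochner} gives (i)$\iff$(ii). Propositions \ref{exist} and \ref{convex}, applied in $U$, give (ii)$\Rightarrow$(iii). Lemma \ref{jensen} gives (iii)$\Rightarrow$(iv)$\Rightarrow$(v), for each $U$ separately.

Suppose that $U$ is a domain in which any two points are joined by a minimizing segment, and that (v) holds for this $U$. Let $z\in U$. By Lemma \ref{norec}, the length of a minimizing segment tends to $0$ as both endpoints tend to $z$. So, near $z$, the minimizing segments are exactly the short ones. Proposition \ref{converse} gives $\Ric_{\mu,N}\ge K$ on $S_zM$. Every point lies in such a domain, by Section \ref{lagsec}, so (v)$\Rightarrow$(i). Taking $U=M$ proves the last assertion. \qed

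\section{Flows without a variational structure}\label{localsec}

We need a version of Minkowski's determinant inequality in which one matrix is not symmetric. Write $W_s$ for the symmetric part of a matrix $W$.

\begin{lemma}\label{matrix}
Let $W,S$ be real $n\times n$ matrices, with $W_s$ positive definite and $S$ symmetric and positive semidefinite. Put $\theta:=(\det W_s/\det W)^{1/n}$. Then for $0\le\lambda\le1$,
$$\det(W+S)^{1/n}\ge\theta^\lambda(\det W)^{1/n}+\theta^{1-\lambda}(\det S)^{1/n}.$$
\end{lemma}

\begin{proof}
By continuity we may assume that $S$ is invertible. If $A$ is antisymmetric with eigenvalues $\pm ia_j$ and possibly $0$, then
\begin{equation}\label{anti}
\det(I+A)=\prod_j(1+a_j^2)\ge1.
\end{equation}
Hence $\det(W+S)\ge\det(W_s+S)$, which is the Ostrowski--Taussky inequality. Minkowski's inequality now gives the case $\lambda=1$.

Apply that case to $W^{-1}$ and $S^{-1}$. Since $(W^{-1})_s=W^{-1}W_s(W^{-1})^T$, the value of $\theta$ is unchanged. Since $W+S=W(W^{-1}+S^{-1})S$, we obtain the case $\lambda=0$. Finally, average the two cases with weights $\lambda$ and $1-\lambda$, and use the arithmetic-geometric mean inequality.
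\end{proof}

\begin{proof}[Proof of Theorem \ref{spray}]
Lemma \ref{jensen} gives (ii)$\Rightarrow$(iii), and Proposition \ref{converse} gives (iii)$\Rightarrow$(i). Assume (i) and fix $K'<K$; the coefficients $\beta$ now refer to $K'$. Take coordinates centered at the given point, and let $U$ be the ball of small radius $\rho$. All implicit constants are independent of $\rho$, of $\lambda$ and of the measures.

\medskip
\emph{Step 1: the cost.} Put $G_0(w):=G(0,w)$ and
$$c(x,y):=\tfrac12|y-x|^2-x\cdot G_0(y-x).$$
By homogeneity, the second term is $C^{1,1}$ on $U\times U$, with second derivatives of size $O(\rho)$. Off the diagonal $c$ is smooth, and with $w=y-x$ the matrix $D_{ij}:=-c_{x^iy^j}$ is
$$D=I+\Gamma(0,w)-\sum_kx^k\nabla^2G_0^k(w).$$
By \eqref{PQ}, $\frac\lambda{1-\lambda}Q^{-1}P=I-\Gamma(0,w)+O(\rho|w|)$. So the terms $\Gamma(0,w)$ cancel in $W:=DQ^{-1}P$:
$$\frac\lambda{1-\lambda}W=I-\sum_kx^k\nabla^2G_0^k(w)+O(\rho|w|).$$
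The sum is symmetric and of size $O(\rho)$. Thus $W_s$ is positive definite, and by \eqref{anti} the number $\theta$ of Lemma \ref{matrix} satisfies
\begin{equation}\label{theta}
\theta=1-O(\rho^2\ell^2).
\end{equation}

\emph{Step 2: the plan.} Let $\mu_i=f_i\mu$ be probability measures on $U$, and let $\kappa$ be an optimal coupling for $c$. By Kantorovich duality there are continuous functions $\varphi,\varphi'$ on $\bar U$ with
$$\varphi(x)=\min_{y\in\bar U}\,[c(x,y)-\varphi'(y)],$$
such that $\kappa$ is concentrated on the set $\mathcal C\subseteq U\times U$ where $\varphi(x)+\varphi'(y)=c(x,y)$. The function $\varphi$ is semiconcave. Let $\Pi$ be the law of the short segment from $x$ to $y$, with $(x,y)$ distributed according to $\kappa$.

We parametrize $\mathcal C$ by the midpoint, as in Minty's argument (cf.\ \cite{MPW}). If $(x,y)$ and $(x+\xi,y+\eta)$ lie in $\mathcal C$, then
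$$c(x,y+\eta)+c(x+\xi,y)\ge c(x,y)+c(x+\xi,y+\eta),$$
whence $\xi\cdot\eta\ge-O(\rho)|\xi||\eta|$. Together with \eqref{PQ} this gives, for small $\rho$,
$$|m_\lambda(x+\xi,y+\eta)-m_\lambda(x,y)|\ge\tfrac14\big((1-\lambda)|\xi|+\lambda|\eta|\big).$$
So $m_\lambda|_{\mathcal C}$ has a Lipschitz inverse $(X,Y)$ on $Z:=m_\lambda(\mathcal C)$. Extend $X,Y$ to Lipschitz maps on $\RR^n$, and let $J_X,J_Y$ be their absolute Jacobians with respect to $\mu$. For Borel $B\subseteq Z$ we have $\mu_\lambda(B)\le\mu_0(X(B))$ and $\mu_\lambda(B)\le\mu_1(Y(B))$. By the area formula, $\mu_\lambda$ has a density, and almost everywhere on $Z$,
\begin{equation}\label{JXY}
f_\lambda\le(f_0\circ X)\,J_X,\qquad f_\lambda\le(f_1\circ Y)\,J_Y.
\end{equation}
On the part of $Z$ where $X=Y$, both maps are the identity. There $J_X=J_Y=1$ almost everywhere, and \eqref{P} follows.

\medskip
\emph{Step 3: the determinant.} Almost every remaining $z$, with respect to $\mu_\lambda$, is a density point of $Z$ at which $X,Y$ are differentiable. Since $X_*\mu_\lambda=\mu_0$, we may also assume that Alexandrov's theorem \cite[Theorem 14.25]{Vi} applies to $\varphi$ at $x=X(z)$. That is, $\varphi$ has a symmetric Hessian at $x$, and every supergradient at $x'$ equals
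$$\nabla\varphi(x)+\nabla^2\varphi(x)(x'-x)+o(|x'-x|).$$

The function $c(\cdot,Y(z))-\varphi$ has a minimum at $x$, so $S:=c_{xx}-\nabla^2\varphi$ is symmetric and positive semidefinite. For $z'\in Z$, the vector $c_x(X(z'),Y(z'))$ is a supergradient of $\varphi$ at $X(z')$. Differentiating this relation and the identity $m_\lambda(X,Y)=\mathrm{id}$ at $z$ gives
$$D\,dY=S\,dX,\qquad I=P\,dX+Q\,dY=QD^{-1}(W+S)\,dX.$$
By Lemma \ref{matrix},
$$1\ge\theta^\lambda|\det(P\,dX)|^{1/n}+\theta^{1-\lambda}|\det(Q\,dY)|^{1/n}.$$
Here $|\det(P\,dX)|=(1-\lambda)^n\pp J_X$ and $|\det(Q\,dY)|=\lambda^n\qq J_Y$. So \eqref{JXY} yields
$$\frac1{f_\lambda}\ge\bM_{1/n}\Big(\frac{\theta^{n\lambda}\pp}{f_0},\frac{\theta^{n(1-\lambda)}\qq}{f_1};\lambda\Big).$$

\emph{Step 4: absorbing the error.} By \eqref{holder} with $k=n$, it remains to prove that $\bM_{1/(N-n)}(e^a,e^b;\lambda)\le1$, where
$$e^a:=\frac{\beta_{1-\lambda}(\ell)}{\theta^{n\lambda}\pp},\qquad e^b:=\frac{\beta_\lambda(\ell)}{\theta^{n(1-\lambda)}\qq}.$$
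By \eqref{betaexp}, \eqref{pq}, \eqref{theta} and $\ell=O(\rho)$,
\begin{align*}
a&=\lambda\ell\dot\psi-\tfrac12\lambda^2\ell^2\ddot\psi+\tfrac16\lambda(2-\lambda)\ell^2(K'-\tr R)+O(\lambda\rho\ell^2),\\
b&=-(1-\lambda)\ell\dot\psi-\tfrac12(1-\lambda)^2\ell^2\ddot\psi+\tfrac16(1-\lambda^2)\ell^2(K'-\tr R)+O((1-\lambda)\rho\ell^2).
\end{align*}
If $N=n$, then (i) gives $\dot\psi\equiv0$ and $\tr R\ge K>K'$, so $a,b\le0$ for small $\rho$. Otherwise, \eqref{meanexp} gives
$$\log\bM_{1/(N-n)}(e^a,e^b;\lambda)=\tfrac12\lambda(1-\lambda)\ell^2\big(K'-\Ric_{\mu,N}+O(\rho)\big),$$
which is nonpositive for small $\rho$.
\end{proof}

\begin{remark}
Every spray, and in particular every affine connection, locally comes from a second-order flow. Indeed, a small coordinate ball is strictly convex for the spray, and one can take $1/\nu(v)$ to be the total time which the solution with velocity $v$ spends in the ball. So for any spray, $\Ric_{\mu,N}>0$ implies the undistorted Brunn--Minkowski inequality near every point.
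\end{remark}

\section{An example}\label{exsec}

\begin{proof}[Proof of Theorem \ref{counter}]
Write the points of $\RR^n$ as $(s,z,y)\in\RR\times\mathbb C\times\RR^{n-3}$. Choose a smooth function $b:\RR\to(0,\infty)$ which equals $2k^2$ on $[2k,2k+1]$ for each integer $k\ge1$. Consider the affine connection with geodesic equations
$$\ddot s=0,\qquad\ddot z=-i\,b(s)\,\dot s^2z,\qquad\ddot y=0.$$
It is complete, since the equation for $z$ is linear.

Every solution of $z''=-ibz$ satisfies $(\mathrm{Im}\,\bar zz')'=-b|z|^2$. So a nonzero solution cannot vanish twice, and any two points are joined by a unique geodesic. The same identity shows that the solution $\chi$ with $\chi(0)=1$, $\chi'(0)=0$ never vanishes. Thus
$$\nu^2:=\dot s^2+|\chi(s)\dot z-\chi'(s)z\dot s|^2+|\dot y|^2$$
is positive definite. Each of its three terms is constant along geodesics, so we get a second-order flow on $\{\nu=1\}$.

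The only nonzero entries of $\Gamma$ are the derivatives of the $z$-components of $G$ with respect to $\dot s$. Hence $\tr\Gamma=0$ and $\Gamma^2=0$, and $\dot\psi\equiv0$ for Lebesgue measure. The only nonzero diagonal block of $2G_x$ is multiplication by $ib\dot s^2$, whose real trace is zero. Therefore $\Ric_{\mu,N}\equiv0$ for every $N$.

In the slab $2k\le s\le2k+1$ we have $ib=\zeta^2$, where $\zeta=(1+i)k$. There the midpoint of $(s_0,z_0,y_0)$ and $(s_1,z_1,y_1)$ is
$$\Big(\frac{s_0+s_1}2,\ \frac{z_0+z_1}{2\cos(\zeta(s_1-s_0)/2)},\ \frac{y_0+y_1}2\Big).$$
For $0<r<1/2$ and small $\eps$, take the following sets in this slab:
$$A_0=\big\{|s-(2k+\tfrac12-r)|\le\eps,\ |z|\le\eps,\ |y|\le\eps\big\},\qquad A_1=A_0+(2r,0,0).$$
They have equal measure. As $\eps\to0$, the lengths of the segments joining them tend to $2r$, and
$$\limsup_{\eps\to0}\frac{\mu(A_{1/2})}{\mu(A_0)}\le\frac1{|\cos\zeta r|^2}=\frac2{\cosh2kr+\cos2kr}<1.$$
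Taking $k=1$ and $r$ arbitrarily small proves (a) at the point $(5/2,0,0)$. For (b), fix $r$ so small that $0<\beta^{K,N}_{1/2}(2r)<\infty$. For large $k$ the bound above is less than $\beta^{K,N}_{1/2}(2r)$, contradicting \eqref{BM}.
\end{proof}

\end{document}
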